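\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sudden singularities: the general solution and the convergence of its series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all perfect-fluid solutions of the Einstein equations near a sudden singularity, without symmetry or an equation of state, in a regularity class that contains the generalized power series. The singular surface must be spacelike. The solutions correspond one-to-one to an arbitrary smooth metric and second fundamental form on this surface, together with an integrable, divergent pressure function, and they arise from open sets of Cauchy data. For analytic data and a pressure given by a Fuchs series, we prove that the expansions converge for every indicial exponent in $(-1,0)$, and that no other exponent can occur.
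\end{abstract}

\noindent A Friedmann universe ends in a sudden singularity at time $t_s$ when its scale factor $a(t)$ tends to a nonzero limit, $\dot a$ has a finite limit, and $|\ddot a|\to\infty$. In units with $c=8\pi G=1$ the field equations are
\begin{equation}\label{frw}
\rho=3\,\frac{\dot a^2+k}{a^2},\qquad P=-2\frac{\ddot a}{a}-\frac{\rho}{3},
\end{equation}
so the density $\rho$ stays finite while the pressure $P$ diverges \cite{jdb}. Barrow, Cotsakis and Tsokaros \cite{bct1,bct3} imposed no equation of state and took $P$ to be a Fuchs series in $\tau=t_s-t$,
\begin{equation}\label{fuchs}
\tau^h\sum_{i=0}^\infty p_i\,\tau^{i/s},\qquad h<0 .
\end{equation}
They obtained $a(t)$ as a formal Puiseux series with two free constants. Series with real exponents were studied in \cite{cv}, explicit anisotropic and inhomogeneous examples in \cite{bt,dab}, and linear perturbations in \cite{bl}. The most general description of the fluid problem known to us is that of Ref.~\cite{bct2}, later extended to Brans--Dicke theory \cite{bctr}. There an inhomogeneous ansatz is shown to satisfy the field equations at leading order, and nine arbitrary functions are counted. This leaves open whether solutions with these expansions exist, whether the series converge, and whether there are sudden singularities of any other form. We answer these three questions below.

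Let $\Sigma$ be a closed, connected, orientable $3$-manifold and let $M=(0,T]\times\Sigma$, with coordinates $(\tau,x)$. We decrease $T$ whenever necessary. On $M$ we consider smooth solutions, of signature $(-+++)$, of
\begin{equation}\label{ein}
G_{\mu\nu}=T_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu},\qquad u^\mu u_\mu=-1 .
\end{equation}
In place of a series ansatz we use two classes of conormal functions. Let $Z$ denote any product, possibly empty, of $\tau\partial_\tau$ and smooth vector fields on $\Sigma$. A smooth function $f$ on $M$ belongs to $\cL$ if, for every $Z$,
\begin{equation}\label{dyadic}
\sum_{j=0}^\infty 2^{-j}\sup\{|Zf|:\ 2^{-j-1}T\le\tau\le2^{-j}T\}<\infty ,
\end{equation}
and it belongs to $\cA$ if $\partial_\tau f\in\cL$. Thus elements of $\cL$ are integrable in time, and elements of $\cA$ are continuous up to $\tau=0$. Tensors are treated componentwise. We say that a solution has a \emph{sudden singularity} at $\tau=0$ if
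\begin{enumerate}
\item[(i)] $g$ and $\partial_\tau g$ belong to $\cA$, and $g$ is still Lorentzian at $\tau=0$;
\item[(ii)] $\rho$ is bounded;
\item[(iii)] $1/P$ belongs to $\cA$ and vanishes at $\tau=0$.
\end{enumerate}
Nothing is assumed about the velocity, the gauge, or the causal character of the surface $\tau=0$.

\begin{theorem}\label{t1}
At a sudden singularity the surface $\tau=0$ is spacelike. Near it there are synchronous coordinates,
\begin{equation}\label{syn}
g=-d\tau^2+\gamma_{ij}\,dx^idx^j,\qquad K=\tfrac12\partial_\tau\gamma ,
\end{equation}
in which {\rm(i)--(iii)} still hold. In these coordinates $P\in\cL$, while $\rho$, $u$ and the Weyl tensor belong to $\cA$, and $u=\pm\partial_\tau$ at $\tau=0$.
\end{theorem}

Without an equation of state, one function of $(\tau,x)$ is free. We fix a constant $w$ and take this function to be
\begin{equation}\label{Pi}
\Pi=P-w\rho .
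\end{equation}
This only defines $\Pi$ and does not restrict the solution. The usual choice is $w=0$. We shall see that any $w>0$ makes the equations symmetric hyperbolic. Call $\Pi$ \emph{admissible} if $\Pi\in\cL$, $1/\Pi\in\cA$, and $1/\Pi=0$ at $\tau=0$. Examples are $p(x)\tau^{h(x)}$ with $p$ nowhere zero and $-1<h(x)<0$, as well as $\log\tau$ and $1/(\tau\log^2\tau)$.

\begin{theorem}\label{t2}
Fix $w>0$.

{\rm(a)} Let $\gamma_s$ be any smooth Riemannian metric on $\Sigma$, $K_s$ any smooth symmetric tensor, and $\Pi$ any admissible function. There is a solution \eqref{syn} with a sudden singularity such that $(\gamma,K)=(\gamma_s,K_s)$ at $\tau=0$ and $P=w\rho+\Pi$. It is unique near $\tau=0$. Writing $u\propto\partial_\tau+v$, with $v$ tangent to $\Sigma$, we have
\begin{gather}
\gamma=\gamma_s+2K_s\tau-\gamma_s\int_0^\tau(\tau-\tau')\,\Pi(\tau',x)\,d\tau'+O(\tau^2),\label{exp}\\
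\rho\to\rho_s=\tfrac12\big(R[\gamma_s]+(\tr K_s)^2-|K_s|^2\big),\qquad
\Pi v\to\nabla\tr K_s-\dv K_s .\label{lim}
\end{gather}

{\rm(b)} Every sudden singularity arises in this way. Two of them are related near $\tau=0$ by a diffeomorphism of class $C^1$ up to the boundary if and only if their triples $(\gamma_s,K_s,\Pi)$ are related, for small $\tau$, by a diffeomorphism of $\Sigma$.

{\rm(c)} Given such a solution, let $T$ be small. Every smooth pair close enough to $(\gamma,K)|_{\tau=T}$ in $H^5\times H^4$ evolves, with the same $\Pi$, to a sudden singularity at $\tau=0$. The map $(\gamma_s,K_s)\mapsto(\gamma,K)|_{\tau=T}$ is a homeomorphism between $C^\infty$ neighbourhoods.
\end{theorem}

In (c) the initial density and velocity are those determined by the constraint equations, so all nearby Cauchy data are covered.

\begin{theorem}\label{t3}
Let $\Sigma$, $\gamma_s$ and $K_s$ be real analytic, and let $w$ be any real number, including $0$. Let $\Pi=\tau^hp(\tau^{1/s},x)$, where $s>0$, $p$ is analytic near $\{0\}\times\Sigma$, and $p(0,x)$ is nowhere zero. If $-1<h<0$, there is a solution with a sudden singularity and these data in which $\gamma$, $K$, $\rho$ and $v$ are convergent power series in
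\[
\xi=\tau^{1+h},\qquad \eta=\tau^{-h},\qquad \zeta=\tau^{1/s},
\]
with analytic coefficients. When $s$ and $hs$ are integers, these are convergent Puiseux series in $\tau^{1/s}$. For $h\notin(-1,0)$ no sudden singularity has this $\Pi$.
\end{theorem}

Prescribing data on the singular surface is familiar from the theory of quiescent big bangs \cite{ar}. Our evolution system is written for the connection of Ashtekar \cite{ash}, whose hyperbolicity in vacuum was observed in \cite{ilr}. A symmetric hyperbolic frame system for the vacuum equations in synchronous gauge, with a proof that its constraints propagate, was given by Fournodavlos and Smulevici \cite{fs}. We derive the version with a singular fluid source in full.

We begin with some properties of the two classes. A smooth function of given quantities will always mean one that is smooth near the closure of their range.

\begin{lemma}
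{\rm(a)} If $f\in\cL$, then $\tau f\to0$ uniformly and every norm $\|f(\tau)\|_{C^k}$ is integrable. If $f\in\cA$, every $Zf$ belongs to $\cA$ and extends continuously to $\tau=0$. Also $\cA\subset\cL$, $\cA\cL\subset\cL$, and smooth functions of elements of $\cA$ belong to $\cA$.

{\rm(b)} Let $Y$ be smooth on $M$, and let it and each of its spatial derivatives be bounded. Suppose that $\partial_\tau Y$ is a finite sum of terms $f\Phi$, with $f\in\cL$ and $\Phi$ a smooth function of $Y$, $\partial_xY$ and elements of $\cA$. Then $Y\in\cA$.

{\rm(c)} Let $\tau'(\tau,x)$ vanish at $\tau=0$, with $N=\partial_\tau\tau'\in\cA$ bounded below by a positive constant. Then elements of $\cL$ and $\cA$ remain in these classes in the coordinates $(\tau',x)$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{dyadic}, the chain rule and $[\partial_\tau,\tau\partial_\tau]=\partial_\tau$.

For (b), suppose that $ZY$ is bounded whenever $Z$ has at most $l$ factors $\tau\partial_\tau$. For these $Z$ the equation shows that $Z\partial_\tau Y$ has a finite sum \eqref{dyadic}. Hence $\tau Z\partial_\tau Y$ is bounded, which gives the hypothesis for $l+1$.

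For (c), the ratio $r=\tau'/\tau=\int_0^1N(\sigma\tau,x)\,d\sigma$ is bounded below, and every $Zr$ is bounded. Moreover,
\[
\tau'\partial_{\tau'}=\frac rN\,\tau\partial_\tau,\qquad
\partial_x|_{\tau'}=\partial_x|_\tau-\frac{\partial_xr}{N}\,\tau\partial_\tau,\qquad
\partial_{\tau'}=\frac1N\,\partial_\tau .
\]
So each new $Z$ is a combination of old ones with bounded coefficients, and each new dyadic interval meets a bounded number of old ones of comparable size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
As for thin shells \cite{bi}, we isolate the second transversal derivatives. Put $n=d\tau$, $q=n^\mu n_\mu$ and $\ddot g=\partial_\tau^2g$. By (i) all other derivatives of $g$ of order at most two are bounded, so
\begin{equation}\label{ric}
2R_{\mu\nu}=n_\mu\ddot g_{\nu\lambda}n^\lambda+n_\nu\ddot g_{\mu\lambda}n^\lambda-q\,\ddot g_{\mu\nu}-n_\mu n_\nu\tr\ddot g+O(1).
\end{equation}
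Contraction shows that $G(n,n)=(\rho+P)(u\cdot n)^2+Pq$ is bounded.

Fix $x$ and let $\tau\to0$. If $q(0,x)>0$, the two terms in $G(n,n)$ eventually have the same sign and the second is unbounded, a contradiction.

If $q(0,x)=0$, then $q=O(\tau)$, so $q\ddot g\to0$ by part (a) of the Lemma. By \eqref{ric}, $\Ric(X,X)$ is bounded for bounded vectors $X$ tangent to $\Sigma$. The null hyperplane $T_x\Sigma$ contains a $2$-plane on which $g$ is uniformly positive definite for small $\tau$. At each $\tau$ choose a unit vector $X$ in this plane orthogonal to $u$. Then \eqref{ein} gives $\Ric(X,X)=\frac12(\rho-P)$, which is unbounded. Hence $q(0,x)<0$ for every $x$, and the surface is spacelike.

The normal geodesic leaving $y\in\Sigma$, with unit tangent $V$ and proper time $\tau'$, obeys
\[
\frac{dx^i}{d\tau}=\frac{V^i}{V^0},\qquad
\frac{dV^\mu}{d\tau}=-\frac{\Gamma^\mu_{\nu\lambda}V^\nu V^\lambda}{V^0},\qquad
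\frac{d\tau'}{d\tau}=\frac1{V^0}.
\]
The right sides and all their derivatives in $(x,V)$ are continuous up to $\tau=0$. There is therefore a unique solution on a common interval, with bounded $y$-derivatives of every order. By induction on the number of factors $\tau\partial_\tau$, all $Z$-derivatives of the solution and of the right sides are bounded. The chain rule now shows that $f(\tau,x(\tau,y))$ belongs to $\cL$ or $\cA$ whenever $f$ does.

Since $\Gamma\in\cA$, the right sides belong to $\cA$, and so do the derivatives of $x$ and $\tau'$ of order at most two. Thus $(\tau',y)$ are coordinates near $\tau=0$, and by part (c) of the Lemma conditions (i)--(iii) hold in them. By Gauss's lemma $g(\partial_{\tau'},\partial_y)$ is constant along the geodesics, and it vanishes initially. This gives \eqref{syn}. We drop the primes.

Let $E=T^{00}$, $J^i=T^{0i}$ and $S_{ij}=T_{ij}$. The Gauss and Codazzi equations,
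\begin{equation}\label{gc}
2E=R[\gamma]+(\tr K)^2-|K|^2,\qquad J=\nabla\tr K-\dv K,
\end{equation}
show that $E,J\in\cA$. For a perfect fluid with $u\propto\partial_\tau+v$,
\begin{equation}\label{alg}
E+P=\frac{\rho+P}{1-|v|^2},\quad J=(E+P)v,\quad \rho=E-v\cdot J,\quad S=P\gamma+v\otimes J .
\end{equation}
By (iii), $(E+P)^{-1}=P^{-1}(1+E/P)^{-1}$ belongs to $\cA$ and vanishes at $\tau=0$. The same then holds for $v$, and $\rho\in\cA$. The scalar curvature $\rho-3P$ of $g$ belongs to $\cL$ by (i), so $P\in\cL$.

Finally, the electric part of the Weyl tensor is the trace-free part of $\Ric[\gamma]+(\tr K)K-K^2-\frac12S$, and its magnetic part is the symmetrized curl of $K$. The term $P\gamma$ drops out, so both belong to $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We express the fluid through $E$, $J$ and $\Pi$, solve a hyperbolic system from $\tau=0$, and then recover the Einstein equations.

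\step{The fluid variables}
Put $\kappa=1/\Pi$ and $\varphi=\kappa(E+P)$. By \eqref{alg}, relation \eqref{Pi} reads
\[
\varphi=1+(1+w)\kappa E-w|\kappa J|^2/\varphi .
\]
For small $(\kappa E,\kappa J)$ this has a unique root near $1$, which is analytic in these arguments. Every sudden singularity lies on this branch for small $\tau$, because $\varphi\to1$. Then
\begin{equation}\label{clos}
v=\kappa J/\varphi,\qquad \rho=E-v\cdot J,\qquad S=\Pi\gamma+\tilde S,\qquad \tilde S=w\rho\gamma+v\otimes J .
\end{equation}
Here $v$, $\rho$ and $\tilde S$ are analytic in $(\gamma,E,J,\kappa)$, \emph{including at $\kappa=0$}. Conversely, \eqref{clos} makes $(E,J,S)$ the stress tensor of a perfect fluid with $P=w\rho+\Pi$ whenever $|v|<1$. The divergence has been confined to the given term $\Pi\gamma$.

\step{The evolution system}
As $\Sigma$ is parallelizable, we may use a global oriented orthonormal coframe $\theta^a$. For $\mathbb C^3$-valued forms write $\alpha\cdot\beta=\alpha^a\wedge\beta^a$ and $(\alpha\times\beta)^a=\epsilon_{abc}\alpha^b\wedge\beta^c$. We identify a $1$-form $\alpha^a=\alpha_{ab}\theta^b$ and a $2$-form $\beta^a=\beta_{ab}*\theta^b$ with their matrices, and a $3$-form with its coefficient relative to the volume form. Put $\langle N\rangle_a=\epsilon_{abc}N_{bc}$ and $[V]_{ab}=\epsilon_{abc}V_c$. Then
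\begin{gather*}
\alpha\cdot\beta=\alpha_{ab}\beta_{ab},\qquad
\alpha\times\beta=\langle\alpha\beta^T\rangle,\qquad
\beta\times\alpha=\langle\beta\alpha^T\rangle,\\
\alpha\times\theta=(\tr\alpha)\one-\alpha^T,\qquad
\theta\cdot\alpha=\langle\alpha\rangle_a*\theta^a,\\
N-N^T=[\langle N\rangle],\qquad \langle[V]\rangle=2V,\qquad \langle[V]N\rangle=(\tr N)V-NV .
\end{gather*}
A dot will denote $\partial_\tau$, applied to a form before its matrix is taken.

For a metric \eqref{syn}, transport the coframe by $\dot\theta^a=K^a=K_{ab}\theta^b$. Let $\omega$ be the Levi-Civita connection of $\gamma$, so that $d\theta+\omega\times\theta=0$, and let $D$ be its covariant derivative. Set
\[
A=\omega+\ii K,\qquad F=dA+\tfrac12A\times A .
\]
The matrix of $d\omega+\frac12\omega\times\omega$ is the Einstein tensor of $\gamma$, and that of $\frac12K\times K$ is the cofactor matrix of $K$. With $E$ and $J$ as in \eqref{gc}, this gives
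\[
\re F=\Ric[\gamma]+(\tr K)K-K^2-E\one,\qquad (\im F)_{ab}=\epsilon_{bcd}D_cK_{ad}.
\]
Thus \eqref{gc} is equivalent to $\tr F=-E$ and $\langle F\rangle=\ii J$. Differentiating $d\theta+\omega\times\theta=0$ gives $\im F+\dot\omega\times\theta=0$, whence $\dot\omega=(\im F)^T=\im F-[J]$. The remaining Einstein equations are
\begin{equation}\label{adm}
\partial_\tau(K_{ab})=-R_{ab}[\gamma]-(\tr K)K_{ab}+S_{ab}-\tfrac12(\tr S-E)\delta_{ab},
\end{equation}
and the form $\dot K$ has matrix $\partial_\tau(K_{ab})+(K^2)_{ab}$. Let $X$ be the $1$-form with matrix
\[
X=F-Q,\qquad Q=S-\tfrac12(E+\tr S)\one+\ii[J].
\]
Adding the conservation laws, we find that every solution obeys
\begin{gather}
\dot\theta=K,\qquad \dot A=-\ii X,\label{r1}\\
\dot E+\dv J+E\tr K+K_{ab}S_{ab}=0,\qquad \dot J+\dv S+(\tr K)J+KJ=0 .\label{r2}
\end{gather}

We now regard \eqref{r1}--\eqref{r2} as a system for independent unknowns $U=(\theta,A,E,J)$. Here $\gamma=\theta^a\otimes\theta^a$, $K=\im A$, $S$ is given by \eqref{clos}, and $D$, $\dv$ and $\curl$ refer to the metric connection $\omega=\re A$. We do not assume that $K$ is symmetric or that $\omega$ is torsion-free. The initial value $U_s$ is computed from $(\gamma_s,K_s)$, an orthonormal coframe for $\gamma_s$, and \eqref{gc}.

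The principal part of the system is block diagonal. The equation for $\theta$ has no spatial derivatives. That for $A$ has principal part $\dot A^a+\ii*dA^a$, and the algebraic map $\ii*(\chi\wedge\cdot)$ is Hermitian with respect to $\gamma$ for every real covector $\chi$.

For \eqref{r2} we use the standard symmetrization of a relativistic fluid (cf.~\cite{rs}). Vary $\rho$ and $u$ at fixed $\Pi$, and put $\pi=\delta P=w\,\delta\rho$ and $z=(\rho+P)\delta u$. Since $z\cdot u=0$, these variations are parametrized by the $4$-vector $\lambda=z-\pi u$. For two such variations,
\[
\lambda'_\nu\,\delta T^{\mu\nu}=\Big(\frac{\pi\pi'}{w}+z\cdot z'\Big)u^\mu+\pi z'^\mu+\pi'z^\mu .
\]
Hence $\delta T^{\mu\nu}=(\mathsf M^\mu\lambda)^\nu$, with symmetric matrices $\mathsf M^\mu$ that depend only on $v$. As $w>0$, the matrix $\mathsf M^0$ is positive definite at $v=0$, and so for small $v$. The flux Jacobians of \eqref{r2} with respect to $(E,J)$ are $\mathsf M^a(\mathsf M^0)^{-1}$, and $(\mathsf M^0)^{-1}$ symmetrizes them.

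Taking real components relative to a fixed frame of vector fields $\partial_j$ on $\Sigma$, we have therefore obtained a system
\begin{equation}\label{sys}
\partial_\tau U+B^j(x,U,\kappa)\partial_jU=N_0(x,U,\kappa,\partial_x\kappa)+N_1(x,U)(\Pi,\partial_x\Pi),
\end{equation}
whose last term is linear in $(\Pi,\partial_x\Pi)$. It has a positive definite symmetrizer $H(x,U,\kappa)$. All of $B^j$, $N_0$, $N_1$ and $H$ are smooth where $\theta$ is invertible and $(\kappa E,\kappa J)$ is small.

\step{Existence}
On $\tau\ge\delta>0$ the coefficients are smooth and the classical theory applies \cite{kato,taylor}. Smooth data determine a unique smooth solution, which continues as long as it is bounded in $C^1$ and stays in a compact subset of the domain of the coefficients. Let $U_\delta$ be the solution with $U_\delta(\delta)=U_s$.

For $k\ge3$ define
\[
\mathcal E_k=\sum_{|\alpha|\le k}\int_\Sigma(\partial^\alpha U,H\partial^\alpha U),\qquad
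m_k(\tau)=1+\|\Pi\|_{C^{k+1}}+\|\partial_\tau\kappa\|_{C^0}.
\]
By admissibility, $m_k$ is integrable on $(0,T)$ and $\kappa$ is bounded in every $C^l$. Equation \eqref{sys} gives $|\partial_\tau U|+|\partial_\tau H|\le Cm_k$. Integration by parts and the Moser product and commutator inequalities then give
\begin{equation}\label{en}
|\dot{\mathcal E}_k|\le C_k\,m_k\,(1+\mathcal E_k).
\end{equation}
The constant depends on $U$ only through its $C^1$ norm and the compact set containing its values. For two solutions, $W=U'-U$ obeys
\[
\partial_\tau W+B^j(U')\partial_jW=-\big(B^j(U')-B^j(U)\big)\partial_jU+N(U')-N(U),
\]
where $N$ is the right side of \eqref{sys}. The same estimate yields
\begin{equation}\label{diff}
\|W(\tau_2)\|_{H^k}\le C\exp\Big(C\Big|\int_{\tau_1}^{\tau_2}m_k\,d\tau\Big|\Big)\|W(\tau_1)\|_{H^k},
\end{equation}
with $C$ depending on that compact set and on bounds for $U'$ in $H^k$ and $U$ in $H^{k+1}$.

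Choose $T$ so that $\int_0^Tm_3\,d\tau$ and $\sup|\kappa|$ are small. Since $H^3\subset C^1$, a continuity argument using \eqref{en} shows that $U_\delta$ exists on $[\delta,T]$, is bounded in $H^3$, and stays uniformly close to $U_s$, all independently of $\delta$. Then \eqref{en} bounds every higher norm on the same interval, and \eqref{sys} gives
\[
\|U_\delta(\tau)-U_s\|_{H^k}\le C_k\int_0^\tau m_k\,d\tau' .
\]
By this bound and \eqref{diff}, $U_\delta$ converges in every $H^k$ as $\delta\to0$. The limit $U$ is a smooth solution on $M$ which tends to $U_s$ in $C^\infty(\Sigma)$. Letting $\tau_1\to0$ in \eqref{diff} shows that it is the only such solution. By part (b) of the Lemma, $U\in\cA$.

\step{The constraints}
We must show that
\[
\Theta=d\theta+\omega\times\theta,\qquad \langle K\rangle,\qquad C=\tr F+E,\qquad \bC=\langle F\rangle-\ii J
\]
all vanish. They belong to $\cA$ and are zero at $\tau=0$. Write $\approx$ for equality up to terms that are linear in these four quantities, undifferentiated, with coefficients in $\cL$. The definitions give the exact identities
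\begin{equation}\label{ids}
\begin{gathered}
\tr X=C+\tfrac12(E+\tr S),\qquad \langle X\rangle=\bC-\ii J,\\
X\times\theta=C\one+[\bC]+S-F .
\end{gathered}
\end{equation}
With $d_A=d+A\times$, we also have $d_AF=0$, $\dot F=-\ii\,d_AX$ and $d_A\theta=\Theta+\ii K\times\theta$.

First, $\dot\omega=\im X$ and $\dot K=-\re X$, so
\begin{align*}
\dot\Theta&=\im(F+X\times\theta)=\im(C\one+[\bC]),\\
\partial_\tau(\theta\cdot K)&=-\re(\theta\cdot X)=-\re\bC_a*\theta^a .
\end{align*}
Hence $\dot\Theta\approx0$ and $\partial_\tau\langle K\rangle\approx0$.

Next, $\theta\cdot F$ is $C-E$ times the volume form. By the Leibniz rule and \eqref{ids},
\begin{align*}
\partial_\tau(\theta\cdot F)&=K\cdot F+\ii\,d(\theta\cdot X)-\ii\,d_A\theta\cdot X\\
&\approx K_{ab}F_{ab}+\ii\dv\bC+\dv J+\tr K\tr X-K_{ba}X_{ab}\\
&\approx\ii\dv\bC+\dv J+K_{ab}S_{ab}.
\end{align*}
The volume form grows at the rate $\tr K$, so the first equation of \eqref{r2} cancels the last two terms. This leaves $\dot C\approx\ii\dv\bC$.

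Finally, $F\times\theta$ is $\bC+\ii J$ times the volume form. Using the last identity of \eqref{ids} and $d_AF=0$,
\begin{align*}
\partial_\tau(F\times\theta)&=-\ii\,d_A(X\times\theta)-\ii X\times d_A\theta+F\times K\\
&\approx-\ii(\nabla C+\curl\bC+\dv S)+\langle KS\rangle+\tr K\,\langle X\rangle+\langle(F-X)K\rangle .
\end{align*}
Here $F-X=Q$ and $\langle KS+SK\rangle\approx0$. The three algebraic terms therefore reduce to
\[
-\ii(\tr K)J+\ii\langle[J]K\rangle=-\ii KJ .
\]
The second equation of \eqref{r2} now cancels all the fluid terms, and we arrive at
\begin{equation}\label{con}
\dot C\approx\ii\dv\bC,\qquad \dot\bC\approx-\ii(\nabla C+\curl\bC).
\end{equation}
Each discarded term contains at most one factor $\Pi$, so its coefficient does lie in $\cL$.

The system \eqref{con} is symmetric hyperbolic. Hence the sum $I$ of the squared $L^2$ norms of the four quantities satisfies $|\dot I|\le m(\tau)I$, with $m$ integrable. Since $I(0)=0$, Gronwall's inequality gives $I=0$.

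It follows that $\omega$ is the Levi-Civita connection of $\gamma$, that $K=\frac12\partial_\tau\gamma$, and that \eqref{gc} holds. The imaginary part of $\dot A=-\ii X$ is then \eqref{adm}. Together with \eqref{clos}, these are the equations \eqref{ein}.

\step{Completion of the proof}
The solution satisfies (i) and (ii) because $U\in\cA$, and (iii) because $1/P=\kappa/(1+w\kappa\rho)$. Any other sudden singularity with the same data gives, on transporting the same coframe, a solution of \eqref{sys} with initial value $U_s$. It therefore coincides with ours near $\tau=0$.

By \eqref{adm} and \eqref{clos}, $\partial_\tau(K_{ab})=-\frac12\Pi\delta_{ab}+O(1)$. As $\theta=\theta|_{\tau=0}+O(\tau)$, we get
\[
\partial_\tau\gamma=2K_s-\gamma_s\int_0^\tau\Pi\,d\tau'+O(\tau),
\]
which integrates to \eqref{exp}. The limits \eqref{lim} follow from \eqref{gc} and \eqref{clos}. This proves (a).

For (b), put a given sudden singularity in the form of Theorem \ref{t1}. Then $\Pi=P-w\rho\in\cL$, and $1/\Pi=P^{-1}(1-w\rho/P)^{-1}$ belongs to $\cA$ and vanishes at $\tau=0$. So $\Pi$ is admissible and (a) applies. An isometry of class $C^1$ up to the boundary preserves the normal geodesics and their proper time. In synchronous coordinates it is thus $(\tau,x)\mapsto(\tau,\psi(x))$, and $\psi$ relates the two triples. The converse follows from uniqueness.

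For (c), data close in $H^5\times H^4$ give, by Gram--Schmidt and \eqref{gc}, a value $U'(T)$ close to $U(T)$ in $H^3$ which satisfies the constraints. Estimates \eqref{en} and \eqref{diff} hold in both time directions. By \eqref{diff} with $k=3$ and a continuity argument, $U'$ exists on $(0,T]$ and stays close to $U$. Its higher norms are bounded by \eqref{en}, so $U'\in\cA$. The constraints propagate from $\tau=T$, and $U'$ ends in a sudden singularity. The same argument applies to perturbations of $(\gamma_s,K_s)$. The two resulting maps are mutually inverse, and they are continuous in $C^\infty$ by \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $h\ge0$ the pressure is bounded, and if $h\le-1$ it is not integrable, contrary to Theorem \ref{t1}. So let $-1<h<0$.

In an analytic chart take $Y=(\gamma_{ij},\gamma_{ijk},K_{ij})$, where $\gamma_{ijk}$ stands for $\partial_k\gamma_{ij}$. Define $E$ and $J$ by \eqref{gc}, and $S$ by \eqref{clos}, which is valid for every real $w$. The Einstein equations then reduce to $\partial_\tau\gamma_{ij}=2K_{ij}$, $\partial_\tau\gamma_{ijk}=2\partial_kK_{ij}$ and the coordinate form of \eqref{adm}. The relation $\gamma_{ijk}=\partial_k\gamma_{ij}$ is preserved, and there are no further constraints. The system has the form
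\[
\partial_\tau Y=\Phi(Y,\partial_xY,\kappa)+\Pi\,\Psi(Y),
\]
with $\Psi$ linear and $\Phi$ analytic near the data and $\kappa=0$.

Now $\tau=\xi\eta$, $\tau\Pi=\xi\,p(\zeta,x)$ and $\kappa=\eta/p(\zeta,x)$. After subtracting the initial value from $Y$, it therefore suffices to solve
\begin{equation}\label{bb}
\Big((1+h)\xi\partial_\xi-h\eta\partial_\eta+\frac1s\zeta\partial_\zeta\Big)Y=\xi\,\mathcal G(x,\eta,\zeta,Y,\partial_xY),
\end{equation}
where $\mathcal G=\eta\Phi+p\Psi$ is analytic and $\xi,\eta,\zeta$ are treated as independent variables.

Substitute $Y=\sum_{|m|\ge1}Y_m(x)\xi^{m_1}\eta^{m_2}\zeta^{m_3}$. The left side multiplies $Y_m$ by
\[
(1+h)m_1-hm_2+m_3/s\ \ge\ \mu|m|,\qquad \mu=\min(1+h,-h,1/s)>0 .
\]
Because of the factor $\xi$, the corresponding coefficient on the right involves only those $Y_{m'}$ with $|m'|<|m|$. There is thus a unique formal solution.

Expand about any point of $\Sigma$, and let $\mathcal G^+$ be the series obtained from $\mathcal G$ by taking absolute values of its Taylor coefficients. By the Cauchy--Kovalevskaya theorem, the problem
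\[
\mu\,\partial_\sigma\bar Y=\mathcal G^+(x,\sigma,\sigma,\bar Y,\partial_x\bar Y),\qquad \bar Y|_{\sigma=0}=0,
\]
has an analytic solution $\bar Y=\sum_{l\ge1}\bar Y_l(x)\sigma^l$. Its recursion is that of \eqref{bb} with $\xi=\eta=\zeta=\sigma$, with $\mathcal G^+$ for $\mathcal G$, and with the divisor $\mu l$. By induction on $l$, the series $\bar Y_l$ majorizes $\sum_{|m|=l}Y_m^+$. Hence the triple series converges near the chosen point.

Uniqueness of the formal solution shows that the local series for $\gamma$ and $K$ agree on overlapping charts, and compactness gives a common radius of convergence. By \eqref{gc} and \eqref{clos}, $\rho$ and $v$ are convergent series too. Since $\xi,\eta,\zeta\in\cA$, conditions (i)--(iii) hold. If $s$ and $hs$ are integers, then $\xi$ and $\eta$ are positive integer powers of $\zeta$.
\end{proof}

As a first example, take $w=0$, let $\gamma_s/\alpha^2$ have constant curvature $k$, let $K_s=-(\beta/\alpha)\gamma_s$, and let $P$ be a convergent series \eqref{fuchs} with constant coefficients and $p_0\ne0$. The recursion preserves the Friedmann form, and we find
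\[
a=\alpha-\beta\tau-\frac{\alpha p_0}{2(h+1)(h+2)}\,\tau^{h+2}+\cdots,\qquad \rho_s=\frac{3(k+\beta^2)}{\alpha^2}.
\]
For $h=-1/2$ and $h=-2/3$ these are the two-parameter series of Ref.~\cite{bct3}, which are now seen to converge. The restriction $h<0$ stated there must be sharpened to $-1<h<0$. The pressure series beginning with $\tau^{-1}$ or $\tau^{-3/2}$ that are mentioned there can occur only if their non-integrable terms have zero coefficients, as \eqref{frw} also shows directly.

As a second example, take $w>0$, $1<n<2$ and $\Pi=-\frac13n(n-1)c(x)\tau^{n-2}$, with $c$ smooth and nowhere zero. Then \eqref{exp} becomes
\[
\gamma=\gamma_s+2K_s\tau+\tfrac13c\,\gamma_s\tau^n+O(\tau^2).
\]
This is the quasi-isotropic form of Ref.~\cite{bct2}, so every smooth choice of its arbitrary functions, with $c$ nowhere zero, is realized by an exact solution. If $c<0$ and $\rho_s>0$, the weak and strong energy conditions hold near the singularity. Theorem \ref{t2}(b) also settles the function count. The singularity fixes the slicing, so only three coordinate functions can be removed from the twelve in $(\gamma_s,K_s)$. Nine functions remain, in addition to those contained in $\Pi$.

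If an admissible $\Pi$ is also given for $\tau<0$, Theorem \ref{t2} and its time reverse provide solutions on both sides with the same $(\gamma_s,K_s)$. They join to a $C^1$ metric with locally integrable curvature and no surface layer. The geodesic equations in the proof of Theorem \ref{t1} show that causal geodesics cross $\tau=0$ uniquely, as was found for Friedmann models in \cite{fl} and for the formal inhomogeneous expansion in \cite{bc}.

We conclude that, within the class (i)--(iii), the quasi-isotropic behaviour is forced by the Einstein equations. Every sudden singularity is spacelike and has bounded Weyl curvature, and it is determined by $(\gamma_s,K_s,\Pi)$, where $\gamma_s$ and $K_s$ are unconstrained and $\Pi$ need only be admissible. As in \cite{bct3,bct2}, the pressure function is part of the data, and we have not asked which matter models produce a given $\Pi$. For $w=0$ our symmetrizer degenerates, and when $P$ itself is prescribed we have proved existence only for analytic data. This does not affect the classification, since every solution is described by some $\Pi$ for each $w>0$.

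\end{document}
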